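# Smallest supercells for training cluster expansion models without exact collinearity, with application to halides (Cl, Br) on Cu(100) surface

Claude

*Autonomous unpublished manuscript*

**Abstract**

Principal component regression allows a cluster expansion model (CEM) to be trained with few density functional theory (DFT) energies. Two problems remain: (i) the periodic training cell can make cluster counts exactly collinear, and (ii) a few large cells can cost more than many small ones. We determine the smallest cells that fix all effective cluster interactions of range $R$ in $D$ dimensions. When every cluster type is retained, the threshold is asymptotically the cell of the densest lattice packing of spheres of diameter $R$. This cell is $2^D$ times smaller than the minimum image convention requires. For clusters of at most $k$ atoms, the threshold is $R^{D(k-1)/(D+k-1)}$ sites, up to logarithms. Just above the packing threshold, any $p$-parameter CEM can be trained with $p$ energies, with an isotherm error bound valid at every temperature and lattice size. For halides on Cu(100), 14 interactions follow in closed form from cells of at most 8 sites, and 7 sites are insufficient. Under cubic cost scaling, this whole training set is cheaper than one of the eight 18-site calculations used previously.

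## 1. Introduction

Halide adlayers on copper influence corrosion and electrocatalysis, and their ordering is governed by lateral interactions. The total adsorption energy of a periodic cell with $n$ adsorbed atoms $X$ is

$$H=E_{nX/M}-E_M-nE_X. \tag{1}$$

The three terms refer to the covered slab, the bare slab and the free atoms. A CEM [2,3] expresses this energy as

$$H=\sum_c e_c n_c, \tag{2}$$

where $n_c$ counts clusters of type $c$ per cell and $e_c$ is the effective cluster interaction (ECI).

Dash, Haque and Chatterjee [1] addressed the correlation between cluster counts by principal component regression (PCR). They obtained ten ECIs for Cl or Br on Cu(100) from four components and eight DFT energies of an 18-site cell. Accuracy was tested on other configurations of that cell.

Such a test cannot detect collinearity created by the cell itself. In hollow-site coordinates the cell has translation vectors $(3,3)$ and $(3,-3)$, so the separations $(2,2)$ and $(-1,-1)$ are equivalent. Second- and fifth-neighbor (2NN and 5NN) pair counts are therefore equal in every configuration. Raising one ECI and lowering the other by the same amount changes no training or test energy. It does change energies on a Monte Carlo lattice.

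Several methods reduce the training effort, including variance-based structure selection [4], Bayesian priors [5], compressive sensing [6] and leverage sampling [7]. Small cells are routinely used, although they can fail for structures of longer period [8]. Tan and Johnson [9] derived which ECIs are confounded in a given cell, and economical cells for magnetic pair interactions have been found by computer search [10]. None of these works gives the necessary cell size as a function of range.

The usual safe rule is the minimum image convention, which keeps periodic images more than $2R$ apart. The closest sharper results concern force constants and non-diagonal supercells [11,12]. In particular, Fu et al. [13] showed that all order-$k$ terms on an $n^D$ wavevector grid can be computed in cells of size $n^{\min(k-1,D)}$. With $n\propto R$, this gives $R^{\min(k-1,D)}$.

Here we improve on both rules and prove matching lower bounds (Table 1). To our knowledge, these thresholds have not been obtained before.

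**Table 1.** Sites in the largest training cell for a square surface lattice at large $R$. The first three rows omit constants and logarithms.

| Clusters retained | Earlier general rule | Necessary and sufficient |
|---|---|---|
| Pairs | $R$ | $R^{2/3}$ |
| Up to triplets | $R^2$ | $R$ |
| Up to quadruplets | $R^2$ | $R^{6/5}$ |
| All orders | $2\sqrt3\,R^2$ | $(\sqrt3/2)R^2$ |

Section 2 sets up the model. Section 3 derives the thresholds, the error bounds and the Cu(100) training set, and Section 4 concludes. All results are analytical. No DFT or Monte Carlo calculations are reported.

## 2. Computational details

### 2.1 Periodic structures

The sites form the lattice $\mathbb Z^D$. Each site is vacant or holds one of finitely many species. A translation-invariant exclusion rule may forbid certain pairs of atoms at distance at most $\kappa$. For the halides, nearest-neighbor pairs are forbidden [1] and $\kappa=1$. We put $g=\lfloor\kappa\rfloor+1$, so that atoms on $g\mathbb Z^D$ are always allowed.

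A *structure* $\sigma$ is an allowed configuration that is periodic under a lattice $\Lambda\subset\mathbb Z^D$. Its cell contains $N=[\mathbb Z^D:\Lambda]$ sites, and $h=H/N$ is its energy per site.

Let $\Delta_D$ be the least cell volume of a lattice in $\mathbb R^D$ whose points are at least 1 apart. The minimum is attained, and $\Delta_2=\sqrt3/2$, $\Delta_3=1/\sqrt2$ [14].

### 2.2 Cluster Expansion Model

A cluster is a nonempty allowed finite set of atoms, taken up to translation. A CEM of range $R$ and order $k$ uses clusters of diameter at most $R$ with at most $k$ atoms. The value $k=\infty$ is permitted. Imposing point-group symmetry does not change the results, since it restricts the model space and all our counterexamples can be taken symmetric.

Define $M_k(R)$ as the least $M$ such that the energies of all structures with $N\le M$ determine every ECI. Equivalently, only the zero CEM vanishes on all these structures. Below this size, every training set has exactly collinear cluster counts.

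The upper bounds are proved by contradiction, starting as follows. Suppose that a nonzero CEM vanishes on all training structures. Let $m+1$ be the largest order with a nonzero ECI, and let $s_0,\dots,s_m$ be the species in one such cluster.

For $x=(x_1,\dots,x_m)\in(\mathbb Z^D)^m$, with $x_0=0$, let $J(x)$ be the ECI of the cluster with species $s_i$ at $x_i$. Set $J(x)=0$ if two sites coincide, a forbidden pair occurs, or the diameter exceeds $R$. Then $J$ is nonzero and has finite support.

Call $x$ *realizable* in $\Lambda$ if $x_0,\dots,x_m$ are distinct modulo $\Lambda$ and their periodic repetition is allowed. In that case, let $\sigma_S$ be the structure containing only the atoms with indices in $S$. Then

$$F_\Lambda(x):=\sum_{w\in\Lambda^m}J(x+w)=\sum_{S\subset\{0,\dots,m\}}(-1)^{m+1-|S|}H(\sigma_S). \tag{3}$$

Indeed, inclusion–exclusion retains only clusters that contain an image of each of the $m+1$ atoms. Larger clusters have zero ECI, so exactly one image of each occurs. A translation in $\Lambda$ places the image of atom 0 at the origin. Thus $F_\Lambda(x)=0$ whenever $x$ is realizable in a training cell.

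### 2.3 Grand canonical ensemble

For one species on a periodic lattice of $N$ sites, the grand potential per site and the equilibrium coverage are

$$\omega(\mu)=-\frac1{\beta N}\ln\sum_\sigma e^{-\beta[Nh(\sigma)-\mu n(\sigma)]},\qquad \theta(\mu)=-\omega'(\mu). \tag{4}$$

Here $\beta=1/k_BT$. The coverage increases with $\mu$ from 0 to $\theta_{\max}$, which is at most $1/2$ for the halides.

## 3. Results and Discussion

Below, $c$ and $C$ denote positive constants that depend only on $D$, $k$ and $\kappa$.

### 3.1 Cell size when all cluster types are retained

**Result 1.** *As $R\to\infty$,*

$$M_\infty(R)=(\Delta_D+o(1))R^D, \tag{5}$$

*uniformly over the number of species and over exclusion rules of range $\kappa$.*

#### 3.1.1 Smaller cells fail

Fix $0<\eta<1$ and put $r=(1/2-\eta/4)R$. Consider an island with atoms at the points of $g\mathbb Z^D$ in the ball $|x|\le r$, and with all other sites in $|x|\le R/2$ vacant. The number of occurrences of this pattern is a nonzero CEM of range $R$. To see this, write each vacancy indicator as one minus the occupation and expand.

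For large $R$, the pattern cannot occur in a structure with a period $w$ satisfying $0<|w|\le(1-\eta)R$.

- If $|w|\le\eta R/4$, the first multiple of $w$ beyond radius $r$ lies in the vacant ring. It is also an image of the occupied origin.
- Otherwise put $y=(r+\eta R/8-|w|)\,w/|w|$, so that $|y|\le r-\eta R/8$. Choose $x\in g\mathbb Z^D$ with $|x-y|<\eta R/8$. Then $x$ is occupied, while $r<|x+w|<R/2$ makes $x+w$ vacant.

By the definition of $\Delta_D$, every cell with $N\le\Delta_D(1-\eta)^DR^D$ has such a period. The island count vanishes on all these cells, which proves the lower bound.

#### 3.1.2 Slightly larger cells suffice

The idea is that an atom can switch to another periodic image only together with all nearby atoms. The number of confounded clusters is then bounded, and small changes of the cell separate them.

Let the columns of $A_*$ generate a lattice attaining $\Delta_D$. Choose an integer $K$ such that $|A_*\nu|\le3$ implies $|\nu|\le K$. Cover the unit ball by $Q$ sets of diameter at most $\eta$, and put $n_0=(2K+1)^{DQ}$. These numbers do not depend on $R$.

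Round the entries of $(1+4\eta)RA_*$ to obtain an integer matrix $A$. The training cells are generated by $A+jI$ for integers $|j|\le n_0$. Each has $((1+4\eta)^D+o(1))\Delta_DR^D$ sites. For large $R$,

$$|(A+jI)\nu|\ge(1+3\eta)R\,|A_*\nu|\qquad(\nu\in\mathbb Z^D). \tag{6}$$

In particular, every nonzero period is longer than $R+\kappa$. Suppose that a nonzero CEM vanishes on these cells, and define $J$ as in Section 2.2.

*Step 1: $F_\Lambda(x)=0$ for every $x$.* Only non-realizable $x$ need attention. For these, some $x_i-x_l$ with $i\ne l$ is congruent modulo $\Lambda$ to a zero or forbidden separation $d$, with $|d|\le\kappa$. Suppose that $y\in x+\Lambda^m$ has diameter at most $R$. The period $y_i-y_l-d$ then has length at most $R+\kappa$, so it is zero. Hence $J(y)=0$, and every term of $F_\Lambda(x)$ vanishes.

*Step 2: few clusters are confounded.* Let $x^*$ be the lexicographically largest point with $J(x^*)\ne0$. Let $\mathcal M$ be the set of nonzero $\lambda\in(\mathbb Z^D)^m$ for which the points $x_i^*+A\lambda_i$, $0\le i\le m$, have diameter at most $(1+\eta)R$. Here $\lambda_0=0$.

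For such $\lambda$ we have $|A\lambda_i|\le3R$, so $|\lambda_i|\le K$. Moreover, if $|x_i^*-x_l^*|\le\eta R$, then $|A(\lambda_i-\lambda_l)|\le(1+2\eta)R$, and Equation (6) forces $\lambda_i=\lambda_l$. The atoms fall into at most $Q$ groups of diameter at most $\eta R$. Therefore $|\mathcal M|\le n_0$, however large $m$ is.

*Step 3: elimination.* We cancel one unwanted term with each finite difference, a device familiar from the Darmois–Skitovich theorem [15]. For $\lambda\in\mathcal M$, choose $\tau_\lambda=\pm1$ so that $\tau_\lambda\lambda$ is lexicographically positive. For $U\subset\mathcal M$ put

$$x_U=x^*+\sum_{\lambda\in U}\tau_\lambda\lambda,\qquad A_U=A-\Big(\sum_{\lambda\in U}\tau_\lambda\Big)I.$$

Each $A_U$ generates a training cell. Applying Step 1 at $x_U$ in this cell and summing with signs gives

$$0=\sum_{\nu\in(\mathbb Z^D)^m}\ \sum_{U\subset\mathcal M}(-1)^{|U|}J\Big(x^*+A\nu+\sum_{\lambda\in U}\tau_\lambda(\lambda-\nu)\Big). \tag{7}$$

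There are three cases.

- If $\nu\in\mathcal M$, the argument of $J$ does not depend on whether $\nu\in U$. The terms cancel in pairs.
- If $\nu\notin\mathcal M\cup\{0\}$, every term is zero. A nonzero term would give $|A_U\nu_i|\le2R+n_0K\le3R$, and hence $|\nu_i|\le K$. The diameter of $x^*+A\nu$ would then be at most $R+4n_0K\le(1+\eta)R$, placing $\nu$ in $\mathcal M$.
- If $\nu=0$, only $U=\emptyset$ contributes, because every other $x_U$ is lexicographically larger than $x^*$.

Equation (7) reduces to $J(x^*)=0$, a contradiction. Since $\eta$ is arbitrary, Result 1 follows. ∎

### 3.2 Cell size for pairs, triplets and quadruplets

Most CEMs are truncated in order, and much smaller cells then suffice.

**Result 2.** *Fix $2\le k<\infty$ and put $\gamma=D(k-1)/(D+k-1)$. For large $R$,*

$$cR^\gamma\le M_k(R)\le CR^\gamma(\ln R)^D. \tag{8}$$

#### 3.2.1 Lower bound

It is enough to consider one species. Atoms on $g\mathbb Z^D$ form at least $cR^{D(k-1)}$ inequivalent clusters of order $k$ and diameter at most $R$.

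In a cell of $N$ sites, the energy is a multilinear polynomial of degree at most $k$ in the occupations. It is therefore determined by the structures with at most $k$ atoms per cell. Up to translation, at most $N^{k-1}$ of these are nonempty. The Hermite normal form shows that $O(M^D)$ lattices have $N\le M$.

The training matrix thus has rank at most $CM^{D+k-1}$. Full rank requires $M\ge cR^\gamma$.

#### 3.2.2 Upper bound

Suppose that a nonzero CEM vanishes on all cells up to the upper bound in Equation (8). Choose $x^*$ with $J(x^*)\ne0$.

*Step 1: avoiding forbidden pairs.* Consider the nonzero vectors $x_i^*-x_l^*-d$, where $0\le i,l\le m$, $d\in\mathbb Z^D$ and $|d|\le\kappa$. Select a nonzero coordinate of each. Their product has magnitude at most $R^C$, so by Chebyshev's estimates some prime $t\le C\ln R$ does not divide it.

Every $x^*+ty$ is then realizable in every $\Lambda\subset t\mathbb Z^D$. Indeed, a separation $d$ with $|d|\le\kappa$ can occur between images of atoms $i$ and $l$ only if $x_i^*-x_l^*=d$. Any such pair already occurs in the allowed cluster $x^*$.

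If $m=0$, Equation (3) with $\Lambda=t\mathbb Z^D$ gives a contradiction. We assume $m\ge1$ from now on.

*Step 2: zeros supplied by the data.* Regard $y$ as a $D\times m$ integer matrix. Its entries are bounded by $\rho=2R/t$ wherever $J(x^*+ty)\ne0$. For $u\in\mathbb Z^D$ and $v\in\mathbb Z^m$, define

$$f_{u,v}(z)=\sum_yJ(x^*+ty)\,z^{u^{\mathsf T}yv}. \tag{9}$$

Call a prime $\ell$ *good* if every $f_{u,v}$ vanishes at every $\ell$-th root of unity.

Put $P=C_1(\rho\ln R)^\gamma$, with $C_1$ to be chosen in Step 3. For a prime $\ell\le P$, consider the lattice

$$\Lambda=t\,\{w\in\mathbb Z^D:u\cdot w\equiv0\pmod\ell\}.$$

Since $\gamma<D$, its index is at most $t^DP\le CR^\gamma(\ln R)^D$, so it is a training cell. By Equation (3), the coefficients in Equation (9) sum to zero over each class with fixed residues $u\cdot y_i\bmod\ell$. The exponent is constant modulo $\ell$ on each class. Hence all primes up to $P$ are good.

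*Step 3: extrapolation.* We use an induction of the kind found in the six exponentials theorem [16]. Let $\ell>P$ be prime, and suppose that all smaller primes are good.

If $u\not\equiv0\pmod\ell$, the lattice $\mathbb Zu+\ell\mathbb Z^D$ has cell volume $\ell^{D-1}$. By Minkowski's theorem [14], it contains a nonzero $u'$ with $|u'|_\infty\le\ell^{1-1/D}<\ell$. Thus $u$ is a multiple of $u'$ modulo $\ell$. For $u\equiv0$, any unit vector serves as $u'$. Likewise, $v$ is a multiple modulo $\ell$ of some $v'$ with $|v'|_\infty\le\ell^{1-1/m}$.

Since $1/D+1/m\ge1/\gamma$, the exponents of $f_{u',v'}$ have magnitude at most $Dk\rho\,\ell^{2-1/\gamma}$. The smaller primes supply

$$\sum_{\ell'<\ell,\ \ell'\text{ prime}}(\ell'-1)\ge c\,\ell^2/\ln\ell$$

distinct roots. For a sufficiently large $C_1$, this number exceeds $2Dk\rho\,\ell^{2-1/\gamma}$ for all $\ell>P$. Therefore $f_{u',v'}$ is identically zero. If $\zeta^\ell=1$, then $f_{u,v}(\zeta)$ equals $f_{u',v'}$ evaluated at a power of $\zeta$. Hence $\ell$ is good.

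By induction, every $f_{u,v}$ has infinitely many roots and vanishes identically. Take an integer $W>2\rho$, and set $u_\alpha=W^{\alpha-1}$ and $v_i=W^{D(i-1)}$. The exponents in Equation (9) are then distinct, so $J(x^*)=0$. This is a contradiction. ∎

### 3.3 Sensitivity to errors in the energies

Full rank alone does not control the effect of errors. We say that a pool $\mathcal P$ of structures has amplification at most $\Gamma$ if every CEM in the chosen class satisfies

$$\sup_{\text{all }\sigma}|h(\sigma)|\le\Gamma\max_{\sigma\in\mathcal P}|h(\sigma)|. \tag{10}$$

**Result 3.** *(a) Fix $\eta>0$. For large $R$, Equation (10) holds for a pool whose cells have at most $(\Delta_D+\eta)R^D$ sites if $k=\infty$, and at most $\eta R^D$ sites if $k$ is fixed. The constant $\Gamma$ and the number of cell shapes depend only on $\eta$, $D$ and $k$. In particular, they are independent of $R$, the number of species and the number of ECIs.*

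*(b) If $k\ge D+1$, every pool with $N\le M$ has $\Gamma\ge c\exp(cR/M^{1/D})$.*

Thus, for surfaces with triplets, bounded amplification requires an area proportional to $R^2$. The still smaller cells of Result 2 determine the ECIs, but they are necessarily ill-conditioned.

#### 3.3.1 Uniform bound

For a cutoff $R_0$, let $M_0$ be the upper bound from Result 1 or 2 with exclusion range $\sqrt D$. Fix $R_0$ so large that $M_0/(R_0-\sqrt D)^D$ is less than $\Delta_D+\eta$ or $\eta$, respectively.

At this cutoff, a cluster involves a bounded number of species. Restrict attention to structures containing only those species. Up to renaming, there are finitely many such species sets and exclusion rules. For each one, the linear map from ECIs to energies on cells with $N\le M_0$ is injective, so it has a bounded left inverse.

Every ECI is therefore bounded by a common constant times the largest training energy per site. There are finitely many cluster shapes, and each placed shape carries at most one species assignment in a given structure. Equation (10) follows at cutoff $R_0$, with one $\Gamma$ for all species sets and rules.

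For large $R$, divide the lattice into cubic blocks of side $B=\lceil R/(R_0-\sqrt D)\rceil\ge\kappa$. Treat each block as a site and each allowed nonempty block pattern as a species. Exclusion now has range at most $\sqrt D$. Each cluster indicator becomes a sum of products of at most $k$ block indicators, with diameter at most $R/B+\sqrt D\le R_0$.

The bound at $R_0$ therefore applies. It covers every original structure, because a cell can be enlarged to consist of whole blocks. The training cells contain at most $B^DM_0$ sites, which proves (a). ∎

#### 3.3.2 Ill-conditioning of very small cells

Put $L=\lceil2M^{1/D}\rceil+2g$ and $q=\lfloor R/(2D^{3/2}L)\rfloor$. Since $\Gamma\ge1$, we may assume $q\ge1$. Let $\chi$ be the $q$-fold convolution of the uniform distribution on $\{0,\dots,2DL-1\}^D$, and set $\psi_\alpha(y)=\chi(y)e^{2\pi iy_\alpha/L}$.

Write $\sigma$ for the occupation of one species and $\langle\cdot\rangle$ for the site average. Then

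$$h(\sigma)=\operatorname{Re}\Big\langle\sigma\prod_{\alpha=1}^D(\psi_\alpha*\sigma)\Big\rangle \tag{11}$$

is a CEM of order $D+1$ and range $R$. Each factor has modulus at most 1.

Let $\hat e_\alpha$ be the unit vectors. The geometric series gives $|\hat\psi_\alpha(\xi)|\le2^{-q}$, unless $\xi$ lies within $1/(2DL)$ of $\hat e_\alpha/L$ in every coordinate, modulo $\mathbb Z^D$.

The dual lattice of a cell with $N\le M$ cannot meet all $D$ of these boxes. Otherwise it would contain $D$ vectors, independent by diagonal dominance, with determinant of magnitude less than $(2/L)^D<1/M$. Its cell volume, however, is $1/N$. Parseval's identity, applied to the factor whose box is missed, gives $|h|\le2^{-q}$ on the pool.

Now place atoms on $g\mathbb Z^D\cap[-L/8,L/8]^D$ and repeat them with period $L$. Each filter $\psi_\alpha$ passes only the frequency $\hat e_\alpha/L$ of this structure. Hence $h$ is the product of the Fourier coefficients of $\sigma$ at the $D$ frequencies $\hat e_\alpha/L$ and at $-(1,\dots,1)/L$. Each coefficient is real and at least $(8\sqrt2\,g)^{-D}$. Thus $\Gamma\ge c\,2^q$, which proves (b). ∎

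### 3.4 Low-dimensional CEMs and adsorption isotherms

Let $V$ be any $p$-dimensional space of CEMs, for example the span of the singlet and the leading principal components. The true energy per site, $h_{\rm DFT}$, need not have finite range. Suppose that some $h_0\in V$ approximates it to within $\varepsilon$ on all structures, and that computed energies have errors of at most $\delta$ per site.

**Result 4.** *From any finite pool satisfying Equation (10), one can select $p$ structures, before computing any energy, such that the model $\hat h\in V$ interpolating their energies obeys*

$$\sup_\sigma|\hat h-h_{\rm DFT}|\le\mathcal E:=\varepsilon+\Gamma p(\varepsilon+\delta). \tag{12}$$

*For one species, at every positive temperature and lattice size,*

$$\sup_\mu|\hat\omega-\omega|\le\mathcal E,\qquad\int_{-\infty}^{\infty}(\hat\theta-\theta)^2\,d\mu\le2\theta_{\max}\mathcal E. \tag{13}$$

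The selection rule is the classical maximum-volume rule [17,18]. Result 3 is what extends its guarantee from the pool to arbitrarily large structures.

To prove Equation (12), take a basis $h_1,\dots,h_p$ of $V$ and maximize $|\det[h_i(\sigma_j)]|$ over the pool. The maximum is nonzero by Equation (10). By Cramer's rule, the associated Lagrange functions have modulus at most 1 on the pool.

At the selected structures, $|\hat h-h_0|\le\varepsilon+\delta$. This difference is therefore at most $p(\varepsilon+\delta)$ on the pool and $\Gamma p(\varepsilon+\delta)$ everywhere. Equation (12) follows.

Each Boltzmann weight in Equation (4) changes by a factor between $e^{-\beta N\mathcal E}$ and $e^{\beta N\mathcal E}$. Hence $\phi=\hat\omega-\omega$ satisfies $|\phi|\le\mathcal E$. Since $\phi'\to0$ as $\mu\to\pm\infty$,

$$\int(\phi')^2d\mu=-\int\phi\,\phi''d\mu\le\mathcal E\int(\theta'+\hat\theta')\,d\mu=2\theta_{\max}\mathcal E.\qquad∎$$

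Neither resource can be reduced in general. With fewer than $p$ energies, some nonzero member of $V$ is undetected. If $V$ contains the island count of Section 3.1.1, the same is true of any number of cells below the packing threshold.

### 3.5 Chlorine and bromine on Cu(100)

The preceding cell sizes are asymptotic, but at short range the optimum can be found exactly. We retain every allowed cluster that fits in a $3\times3$ window of hollow sites. Up to symmetry there are 14: the singlet, four pairs (2NN to 5NN), five triplets, three quadruplets and one quintuplet.

**Result 5.** *The 14 structures of Table 2, with at most 8 sites each, determine all 14 ECIs. Errors of at most $\delta_0$ in the cell energies change the predicted energy per site of any structure by at most $10\delta_0$. No training set with cells of at most 7 sites determines these ECIs.*

#### 3.5.1 Training set

It is convenient to write the energy as a sum over the windows centered at all sites. We assign values to 14 window patterns and zero to the rest.

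- $a_j$, for $j=0,\dots,4$: the center and $j$ corners are occupied.
- $b_j$, for $j=2,3,4$: only $j$ corners are occupied.
- $a_2'$ and $b_2'$: the two corners are opposite. The unprimed $a_2$ and $b_2$ refer to adjacent corners.
- $d_{11},d_{21},d_{12},d_{04}$: the center is vacant, and the indices count occupied corners and edge sites.

Each pattern count expands into the 14 cluster counts. The table can be checked as follows. If occupation is specified by $\alpha x+\alpha'y\bmod N$, a window centered at residue $s$ has edge residues $s\pm\alpha$ and $s\pm\alpha'$. Its corner residues are $s\pm(\alpha+\alpha')$ and $s\pm(\alpha-\alpha')$.

**Table 2.** Training structures and their adsorption energies $E_i$ per cell. The last column gives the sum of absolute coefficients of the $E_i$ in the solution for the indicated unknown.

| $i$ | $N$ | Occupied sites (mod $N$) | $E_i$ | Unknown | Sum |
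|---|---|---|---|---|---|
| 1 | 5 | $x+y\equiv0$ | $a_2'$ | $a_2'$ | 1 |
| 2 | 4 | $x+y\equiv0$ | $a_2'+b_2'$ | $b_2'$ | 2 |
| 3 | 5 | $x+2y\equiv0$ | $a_0+4d_{11}$ | $d_{11}$ | 2 |
| 4 | 6 | $x+2y\equiv0$ | $a_0+2d_{11}+b_2'$ | $a_0$ | 7 |
| 5 | 6 | $2x+3y\equiv0$ | $a_0+2b_2$ | $b_2$ | 4 |
| 6 | 3 | $x+y\equiv0$ | $a_2'+2d_{12}$ | $d_{12}$ | 1 |
| 7 | 4 | $x+2y\equiv0$ | $a_0+2d_{21}$ | $d_{21}$ | 4 |
| 8 | 7 | $x+2y\equiv0,3$ | $2a_1+2d_{12}+2d_{21}$ | $a_1$ | 5.5 |
| 9 | 6 | $2x+3y\equiv0,1$ | $2a_2+2d_{21}$ | $a_2$ | 4.5 |
| 10 | 8 | $x+3y\equiv0,2$ | $2a_1+2b_3$ | $b_3$ | 6 |
| 11 | 4 | $x,y$ both even | $a_0+b_4$ | $b_4$ | 8 |
| 12 | 8 | $x+3y\equiv0,2,4$ | $2a_3+a_2'+b_4$ | $a_3$ | 4 |
| 13 | 5 | $x+y\equiv0,2$ | $2a_3+2d_{12}+d_{04}$ | $d_{04}$ | 9 |
| 14 | 2 | $x+y\equiv0$ | $a_4+d_{04}$ | $a_4$ | 10 |

Rows 1–4 give $a_2'=E_1$, $b_2'=E_2-E_1$ and

$$d_{11}=\tfrac12(E_2-E_1+E_3-E_4),\qquad a_0=2E_1-2E_2-E_3+2E_4. \tag{14}$$

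Each later row introduces exactly one unknown. The last two give

$$d_{04}=2E_2+E_3-2E_4-E_6+E_{11}-E_{12}+E_{13},\qquad a_4=E_{14}-d_{04}. \tag{15}$$

The system is nonsingular, so the pattern counts form a basis of the model space. The ECIs follow by evaluating isolated clusters. For example, the singlet ECI is $a_0$, and the 2NN to 5NN ECIs are $2(a_1-a_0)$, $2b_2$, $2d_{11}$ and $b_2'$.

There is one window per site, so the last column proves the bound $10\delta_0$. Weighting each coefficient by its cell size gives $\Gamma\le47$ in Equation (10), with the largest sum again coming from $a_4$. Rows 11 and 14 are the $p(2\times2)$ and $c(2\times2)$ adlayers, whose input energies are reproduced exactly.

For minimality, consider the $b_3$ pattern with atoms at $(0,0)$, $(2,0)$ and $(0,2)$. A cell with $N\le7$ has a period $w$ with $|w|^2\le14/\sqrt3<9$. For every such vector except $\pm(2,-2)$, either $w$ or $-w$ moves one of these atoms onto a vacant site of the window.

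If the pattern occurs, the shortest period must therefore be $\pm(2,-2)$. This forces $N\ge4\sqrt3$, so $N=7$. But then $(1,-1)$ would have order two in a group of order seven. The $b_3$ count thus vanishes in every cell with $N\le7$. ∎

#### 3.5.2 Training cost

The cost of a DFT calculation is commonly modeled as $N^3$ per k-point, or as $N^2$ at fixed k-point density. Table 3 compares these measures. By Result 4, a model consisting of the singlet and any four principal components of the present clusters needs only five of the structures.

**Table 3.** Size of the training sets, excluding bare-slab and free-atom references.

| Training set | Energies | $\sum N$ | $\sum N^2$ | $\sum N^3$ |
|---|---|---|---|---|
| Four components and bias [1] | 8 | 144 | 2592 | 46656 |
| All 14 ECIs | 14 | 73 | 421 | 2617 |
| Four components and singlet | 5 | ≤ 35 | ≤ 249 | ≤ 1799 |

Under the two cost models, determining all 14 ECIs independently is about 6 or 18 times cheaper than the eight-energy fit. The five-energy model is at least 10 or 25 times cheaper.

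## 4. Conclusion

Reducing the dimension of a CEM lowers the number of training energies, while the cell size decides which interactions those energies can reveal. Treating the two together gives the following advantages:

1. The necessary cell size is known to leading order for unrestricted clusters, and up to logarithms at every fixed order.
2. A $p$-parameter CEM can be trained with $p$ energies from cells just above the packing threshold. Its error bound covers all structures and the whole equilibrium isotherm.
3. For halides on Cu(100), 14 ECIs are obtained in closed form, with the minimum number of energies and the smallest possible largest cell.

The general constant $\Gamma$ has not been estimated and may be large, and even the Cu(100) constants are worst-case bounds. Table 3 compares cost models rather than measured timings. The accuracy reached for Cl and Br also depends on the truncation error $\varepsilon$, which includes relaxations that small cells suppress and has to be measured by DFT.
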